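\documentclass[onecolumn,pre,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Multiple Phase Jumps of Optical Dark Solitons: an Exact Criterion for Any Number of Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a multi-dark soliton fixes its total phase jump only modulo $2\pi$. For the defocusing Hirota equation and any number $n$ of solitons, we determine exactly when the remaining integer depends on the soliton positions. Let the $n$ eigenvalues cut the interval $[-1,1]$ into $n+1$ pieces. Several phase jumps occur if and only if every piece is shorter than $1$, except when the spectrum consists of two opposite eigenvalues. The largest number of phase jumps for one spectrum grows linearly with $n$: we construct spectra with at least $n$ of them, and bound the total variation of the phase by a universal multiple of the missing power. For the double-valley dark soliton (DVDS), we obtain in closed form the boundary between the double-step and U-shaped phase distributions, previously found numerically for one spectrum. This gives necessary and sufficient conditions for phase conversion and for elasticity in collisions with any number of solitons.
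\end{abstract}

\maketitle

\section{Introduction}

A dark soliton is an intensity dip accompanied by a step in the phase \cite{ZS,Kivshar}. For one soliton of the nonlinear Schr\"odinger equation (NLSE), the eigenvalue of the scattering problem determines this step. Phase steps have also been described through the zeros of the intensity in the complex coordinate plane, which act as virtual magnetic monopoles \cite{Zhao,QYZ}.

Short pulses in a fiber are modeled by the Hirota equation (HE) \cite{Hirota}. In this model two single-valley dark solitons (SVDSs) can share a velocity and form a DVDS \cite{Zhang}. Qin, Zhang, Ling and Zhao \cite{Qin} found that a DVDS with given eigenvalues can have either a double-step or a U-shaped phase, with total jumps that differ by $2\pi$, and that a collision can convert one type into the other. They obtained the phase diagram numerically for one pair of eigenvalues and gave a sufficient condition for elastic collision. Two opposite eigenvalues form a better understood case. In the NLSE such a pair reaches zero intensity when its speed is at most half the sound speed \cite{AA,Jezek}. In the complex modified Korteweg--de Vries equation it forms a DVDS without a net phase shift, whose collisions were recently analyzed in Ref.~\cite{Huang}. These works do not say which spectra admit more than one phase jump, or how many jumps a spectrum can admit.

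In this work we answer the first question completely, for every $n$ (Theorem~\ref{thm:criterion}). For the second, we prove that the largest possible number lies between $n$ and $Cn$, with an absolute constant $C$ (Theorem~\ref{thm:count}). We also solve the two-soliton case in closed form (Theorem~\ref{thm:dvds}) and derive the exact collision rules of a DVDS (Theorem~\ref{thm:collision}). Theorems~\ref{thm:dvds}, \ref{thm:criterion} and \ref{thm:count} concern profiles at a fixed time, so they hold equally for the NLSE.

Section~\ref{sec:model} introduces the model. Section~\ref{sec:dvds} gives the phase diagram of a DVDS, and Sec.~\ref{sec:collision} treats its collisions. Section~\ref{sec:n} contains the results for $n$ solitons, and Sec.~\ref{sec:end} concludes. The longer derivations are in the appendices.

\section{The physical model and the total phase jump}\label{sec:model}

The defocusing HE is
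\begin{equation}
\ii q_t+\tfrac12q_{xx}-|q|^2q-\ii\beta\left(q_{xxx}-6|q|^2q_x\right)=0 .
\end{equation}
We scale the background amplitude to $1$ and write $q=u\ee^{\ii\theta}$, with $\theta=ax-[\beta a(a^2+6)+a^2/2+1]t$. For distinct $z_1,\dots,z_n\in(0,\pi)$, put
\[
\lambda_j=\cos z_j,\qquad \kappa_j=\sin z_j,\qquad Z=\sum_jz_j,\qquad
\omega_{jk}=\omega(z_j,z_k)=\frac{\sin[(z_j-z_k)/2]}{\sin[(z_j+z_k)/2]} .
\]
Note that $0<|\omega_{jk}|<1$ for $j\ne k$. We call the $\lambda_j$ the eigenvalues, and their set the \emph{spectrum}. They differ from the spectral parameters of Ref.~\cite{Qin} by the constant $a/2$. The known $n$-dark soliton \cite{Zhang,Qin}, with its determinants expanded, is
\begin{equation}\label{sol}
u=\ee^{\ii Z}\frac{N}{\tau},\qquad
\tau(E)=\sum_{S\subset\{1,\dots,n\}}\ \prod_{\substack{j,k\in S\\ j<k}}\omega_{jk}^2\prod_{j\in S}E_j,\qquad
N(E)=\tau(\ee^{-2\ii z_1}E_1,\dots,\ee^{-2\ii z_n}E_n),
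\end{equation}
where
\begin{equation}\label{vel}
E_j=\ee^{-2\kappa_j(x-v_jt+\gamma_j)},\qquad
v_j=a-\lambda_j+\beta(4\lambda_j^2-6a\lambda_j+3a^2+2).
\end{equation}

At a fixed time $E_j=c_j\ee^{-2\kappa_jx}$, where the positions are encoded in arbitrary constants $c_j>0$. We call $u(x)$ a \emph{profile}, and call it \emph{regular} if it has no real zero. A regular profile has a smooth phase $\phi$. Since $u(\pm\infty)=\ee^{\pm\ii Z}$, its total phase jump is
\begin{equation}\label{index}
\Delta\phi=\int_{-\infty}^{\infty}\phi'\,dx=2Z-2\pi m,\qquad m\in\mathbb Z .
\end{equation}
A spectrum \emph{admits} $m$ if some regular profile with that spectrum has this index. The SVDS $u=\lambda+\ii\kappa\tanh\kappa x$ has $m=0$ for $\lambda>0$ and $m=1$ for $\lambda<0$.

Dividing $N$ and $\tau$ by $\prod_j(1+E_j)$ shows that $u$ extends continuously to the compact cube $E\in[0,\infty]^n$. On its faces, with $\hat u$ the solution without soliton $l$,
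\begin{equation}\label{faces}
u\big|_{E_l=0}=\ee^{\ii z_l}\,\hat u(E_j),\qquad
u\big|_{E_l=\infty}=\ee^{-\ii z_l}\,\hat u(\omega_{jl}^2E_j).
\end{equation}

\begin{lemma}\label{lem:basic}
(a) Regularity and the value of $m$ persist under small changes of the $z_j$ and $c_j$.
(b) If two disjoint spectra admit $m_1$ and $m_2$, their union admits $m_1+m_2$.
\end{lemma}

\pf (a) The profile depends continuously on these parameters, uniformly in $x$, and a regular profile is bounded away from zero.

(b) Divide each $c_j$ of the first profile by $\prod_l\omega_{jl}^2$, where $l$ runs over the second spectrum. Translate the second profile by $L\to+\infty$. By Eq.~\eqref{faces}, the combined profile approaches the first one uniformly on $x\le L/2$ and the translated second one uniformly on $x\ge L/2$, up to constant phases. It is therefore regular for large $L$, and its jump tends to the sum of the two jumps. Since $m$ is an integer, equality holds for large $L$. \eop

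In particular, a spectrum that does not contain $0$ admits $m=\#\{j:\lambda_j<0\}$.

\section{The exact phase diagram of a double-valley dark soliton}\label{sec:dvds}

\subsection{A closed form of the solution}

Let $n=2$ and $\lambda_1>\lambda_2$. Set
\[
G=\lambda_1-\lambda_2,\qquad \sigma=\lambda_1+\lambda_2,\qquad r=|\omega_{12}|,\qquad
\alpha_1=\tan\frac{z_1}{2},\qquad \alpha_2=\cot\frac{z_2}{2}.
\]
Define centers $x_j$ by $rE_j=\ee^{-2y_j}$ and $y_j=\kappa_j(x-x_j)$, and let $D=x_1-x_2$ be their separation.

Since $(1-r)/(1+r)=\alpha_1\alpha_2$, Eq.~\eqref{sol} says that $u$ has the denominator $\cosh y_1\cosh y_2-\alpha_1\alpha_2\sinh y_1\sinh y_2$. Its numerator is the same expression at $y_j+\ii z_j$. We expand it using
\[
\alpha_1\kappa_1=1-\lambda_1,\qquad \kappa_1/\alpha_1=1+\lambda_1,\qquad
\alpha_2\kappa_2=1+\lambda_2,\qquad \kappa_2/\alpha_2=1-\lambda_2 .
\]
With $T_j=\alpha_j\tanh y_j$, $\vartheta_j=\arctan T_j$, $\chi=\vartheta_1-\vartheta_2$ and $\psi=\vartheta_1+\vartheta_2$, the result is
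\begin{equation}\label{two}
u=\frac{1-G-(1+G)T_1T_2-\ii G(T_1-T_2)}{1-T_1T_2}=1-\frac{G\,\ee^{\ii\chi}}{\cos\psi}.
\end{equation}
Here $\cos\psi>0$, because $|T_1T_2|<1$. The angles satisfy
\begin{equation}\label{angles}
\vartheta_1'=\cos2\vartheta_1-\lambda_1>0,\qquad \vartheta_2'=\cos2\vartheta_2+\lambda_2>0 .
\end{equation}
From Eq.~\eqref{two} we have $u'=\ii G(\vartheta_2'\ee^{2\ii\vartheta_1}-\vartheta_1'\ee^{-2\ii\vartheta_2})/\cos^2\psi$, together with $\Re(\bar u\ee^{2\ii\vartheta_1})=\vartheta_1'+\lambda_2$ and $\Re(\bar u\ee^{-2\ii\vartheta_2})=\vartheta_2'-\lambda_1$. The intensity and the phase gradient are therefore
\begin{equation}\label{current}
1-|u|^2=\frac{G(\vartheta_1'+\vartheta_2')}{\cos^2\psi},\qquad
|u|^2\phi'=\frac{GJ}{\cos^2\psi},\qquad J=\lambda_1\vartheta_1'+\lambda_2\vartheta_2' .
\end{equation}

\subsection{The two types of phase distribution}

For $\lambda_1>0>\lambda_2$ and $G\le1$, define the critical separation
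\begin{equation}\label{Dstar}
D_*=\left|\frac{1}{\kappa_1}\artanh\frac{T_*}{\alpha_1}-\frac{1}{\kappa_2}\artanh\frac{T_*}{\alpha_2}\right|,
\qquad T_*=\sqrt{\frac{1-G}{1+G}} .
\end{equation}
We call a regular profile \emph{double-step} if its phase is strictly monotone, and \emph{U-shaped} if its phase gradient changes sign.

\begin{theorem}\label{thm:dvds}
Let $\sigma\neq0$.
\begin{itemize}
\item[(a)] If $\lambda_1\lambda_2\ge0$, every profile is double-step.
\item[(b)] If $G>1$, every profile is U-shaped.
\item[(c)] If $\lambda_1>0>\lambda_2$ and $G\le1$, the profile is double-step for $|D|<D_*$, has exactly one real zero for $|D|=D_*$, and is U-shaped for $|D|>D_*$. Moreover, $D_*>0$ when $G<1$.
\end{itemize}
Double-step profiles have $m=1-\sgn\sigma$. U-shaped profiles have $m=1$, and their phase has exactly one maximum and one minimum. If instead $\sigma=0$, every regular profile has $\Delta\phi=0$.
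\end{theorem}

\pf If $\sigma=0$, then $\kappa_1=\kappa_2$ and $\alpha_1=\alpha_2$, so $T_1-T_2$ does not change sign. The curve $u(x)$ runs from $-1$ to $-1$ within a closed half-plane, and $\Delta\phi=0$. Now let $\sigma\ne0$.

\emph{The index.} We have $\chi(\pm\infty)=\pm(Z-\pi)/2$, and $\pi-Z$ has the sign of $\sigma$. By Eq.~\eqref{angles}, $\chi'=-\sigma$ at every zero of $\chi$. Hence $\chi$ has exactly one zero $x_c$, and $\Im u$ has the sign of $\sigma(x-x_c)$. The curve $u(x)$ thus runs from $\ee^{-\ii Z}$ to $\ee^{\ii Z}$ and meets the real axis once. If $u(x_c)<0$, then $\Delta\phi=2Z-2\pi$. If $u(x_c)>0$, then $\Delta\phi=2Z$ for $\sigma>0$ and $\Delta\phi=2Z-4\pi$ for $\sigma<0$.

\emph{The sign of $u(x_c)$.} Let $T$ be the common value of $T_1$ and $T_2$ at $x_c$. Then
\[
u(x_c)=\frac{1-G-(1+G)T^2}{1-T^2},\qquad
D=\frac{1}{\kappa_2}\artanh\frac{T}{\alpha_2}-\frac{1}{\kappa_1}\artanh\frac{T}{\alpha_1}.
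\]
The function $D(T)$ is odd, and $dD/dT=-\sigma(1+T^2)/(T_1'T_2')\neq0$. Since $\alpha_1\ne\alpha_2$, it maps $|T|<\min(\alpha_1,\alpha_2)$ bijectively onto $\mathbb R$. Also, $(1-G)/(1+G)<\alpha_1^2$ is equivalent to $\lambda_2<0$, and $(1-G)/(1+G)<\alpha_2^2$ is equivalent to $\lambda_1>0$. So $u(x_c)$ is positive in case (a), is negative in case (b), and has the sign of $D_*-|D|$ in case (c). In that case $D_*=|D(T_*)|$, which is positive for $G<1$.

\emph{The shape.} In case (a), $J$ never vanishes. In the other cases $\lambda_1>0>\lambda_2$. Since $\vartheta_j''=-2\vartheta_j'\sin2\vartheta_j$, at a zero of $J$ we have
\[
J'=-4\lambda_1\vartheta_1'\cos\psi\,\sin\chi ,
\]
which has the sign of $\sigma(x-x_c)$. So $\sigma J$ crosses each of its zeros upward for $x>x_c$ and downward for $x<x_c$. For large $|x|$ the term with the smaller $\kappa_j$, that is, the larger $|\lambda_j|$, dominates, so $\sigma J>0$ there. Finally, $J(x_c)=\sigma u(x_c)\cos\psi(x_c)$. Thus $J$ has no zero if $u(x_c)>0$, and has exactly one simple zero on each side of $x_c$ if $u(x_c)<0$. \eop

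\subsection{Application to the DVDS}

Let $\beta\ne0$. By Eq.~\eqref{vel}, the pair has a common velocity $v$ exactly when $\sigma=(1+6a\beta)/(4\beta)$. We call every such pair a DVDS. Its separation is constant, and
\begin{equation}\label{D0}
D=\gamma_2-\gamma_1+\frac{\ln r}{2}\left(\frac1{\kappa_1}-\frac1{\kappa_2}\right),\qquad
v=v_0+\beta G^2,\qquad v_0=a+\beta(3a^2+2-\sigma^2).
\end{equation}
The condition $\lambda_1>0>\lambda_2$ means $G>|\sigma|$. Hence both types occur at the velocity $v$ if and only if
\begin{equation}\label{window}
0<\sigma^2<\frac{v-v_0}{\beta}<1 .
\end{equation}
In this window the double-step region of the $(\gamma_1,\gamma_2)$ plane is the straight strip $|D|<D_*$. On its edges a pair of monopoles reaches the real axis.

For the example $z_1=1.5$, $z_2=1.77931$ of Ref.~\cite{Qin}, the formulas give $D_*\approx0.56$ and $D\approx\gamma_2-\gamma_1+0.02$. The two profiles in Fig.~3 of that paper have $D\approx0.92$ and $D\approx0$, which agrees with their reported types.

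Reference~\cite{Qin} also observed that its symmetric DVDSs are double-step. This holds for all $\sigma\neq0$. At $D=0$, Eqs.~\eqref{angles} and \eqref{current} give
\[
1-|u|^2=G(2-G)+G\left[(2-G)^2(1-G)-\sigma^2\right](x-x_1)^2+O\big((x-x_1)^4\big).
\]
An intensity peak between two valleys therefore requires $G<1$, and Theorem~\ref{thm:dvds} applies.

\section{Phase conversion of a DVDS in collisions}\label{sec:collision}

Let solitons $1$ and $2$ of an $n$-dark soliton form a DVDS with velocity $v$ and $\sigma\ne0$. For every other soliton, $v_l-v=4\beta(\lambda_l-\lambda_1)(\lambda_l-\lambda_2)\ne0$. In the frame of the DVDS, $E_l\to\infty$ if $(v_l-v)t\to+\infty$, and $E_l\to0$ if $(v_l-v)t\to-\infty$. Equation~\eqref{faces} then gives the usual position shifts \cite{ZS,Qin}. As $t\to\pm\infty$ the DVDS has the separation
\begin{equation}\label{Dpm}
D^\pm=D+\sum_{l:\ \pm(v_l-v)>0}d(z_l),\qquad
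d(z)=\frac{\ln|\omega(z_1,z)|}{\kappa_1}-\frac{\ln|\omega(z_2,z)|}{\kappa_2},
\end{equation}
with $D$ as in Eq.~\eqref{D0}. The collision is \emph{elastic} for the DVDS if its outgoing intensity is a translate of its incoming intensity.

\begin{theorem}\label{thm:collision}
(a) Suppose that the incoming and outgoing DVDS are regular. The phase type changes if and only if Eq.~\eqref{window} holds and exactly one of $|D^-|$, $|D^+|$ is smaller than $D_*$.

(b) The collision is elastic if and only if $\sum_{l\ge3}\sgn(v_l-v)\,d(z_l)=0$.

(c) For $n=3$, exactly one value of $z_3$ gives an elastic collision, and it lies in $(z_1,z_2)$. Every nonzero value of $D^+-D^-$ is produced by exactly two values of $z_3$.
\end{theorem}

\pf Part (a) follows from Theorem~\ref{thm:dvds}.

The sum in (b) equals $D^+-D^-$, so its vanishing is sufficient. This is the condition of Ref.~\cite{Qin}. For necessity, Eq.~\eqref{mass} below gives $1-|u|^2=(\ln\tau)''$, and $\tau(+\infty)=1$. The intensity therefore determines $\tau$. As $\kappa_1\ne\kappa_2$, it determines $x_1$ and $x_2$, so translated intensities have equal separations.

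For (c), we have $d(0)=d(\pi)=0$ and
\[
d'(z)=-\frac{G}{(\cos z-\lambda_1)(\cos z-\lambda_2)} .
\]
Also $d\to-\infty$ at $z_1$ and $d\to+\infty$ at $z_2$. So $d$ maps $(0,z_1)$, $(z_1,z_2)$ and $(z_2,\pi)$ bijectively onto $(-\infty,0)$, $\mathbb R$ and $(0,\infty)$, respectively. The factor $\sgn(v_3-v)$ equals $\sgn\beta$ on the outer intervals and $-\sgn\beta$ on the middle one. \eop

Thus a single suitably chosen SVDS can move a DVDS to any other separation, and in particular across the boundary $|D|=D_*$.

\section{The phase jumps of $n$-dark solitons}\label{sec:n}

\subsection{The criterion for multiple phase jumps}

Let $g$ be the largest distance between neighboring points of the set $\{-1,\lambda_1,\dots,\lambda_n,1\}$.

\begin{theorem}\label{thm:criterion}
Let $n\ge2$.
\begin{itemize}
\item[(a)] If $g\ge1$, the spectrum admits exactly one phase jump. Its index $m$ is the number of eigenvalues at or below the left end of the largest gap.
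\item[(b)] If $g<1$, the spectrum admits at least two phase jumps, unless $n=2$ and $\lambda_1+\lambda_2=0$. In that case the only jump is $\Delta\phi=0$.
\end{itemize}
\end{theorem}

The proof uses two lemmas, proved in Appendices~\ref{app:matrix} and \ref{app:triple}. The first is a lower bound of the same kind as the known amplitude bounds in terms of gap lengths for finite-gap and reflectionless potentials \cite{BT,Wright,Remling}.

\begin{lemma}\label{lem:gap}
Every profile satisfies $|u|\ge g-1$.
\end{lemma}

\begin{lemma}\label{lem:triple}
If $0<\ell<1/2$ and $\ell<|\lambda_3|<1$, the spectrum $\{\ell,-\ell,\lambda_3\}$ admits at least two phase jumps.
\end{lemma}

\noindent\emph{Proof of Theorem~\ref{thm:criterion}.} Regular profiles exist by Lemma~\ref{lem:basic}(b). If $0$ is an eigenvalue, one first pairs it with another eigenvalue and uses Theorem~\ref{thm:dvds}(a).

(a) If $g>1$, all profiles are regular by Lemma~\ref{lem:gap}, so $m$ is constant on the connected set of all positions. The largest gap contains $0$ in its interior, so $m$ is the number of negative eigenvalues. If $g=1$, take any regular profile and move one eigenvalue slightly to widen the gap. By Lemma~\ref{lem:basic}(a), $m$ does not change, and the previous case applies.

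(b) By Lemma~\ref{lem:basic}(b), it suffices to find a part of the spectrum that admits two indices and whose complement does not contain $0$.

Suppose first that $0$ is an eigenvalue. Since $g<1$, there are eigenvalues $\lambda_+>0>\lambda_-$. By Theorem~\ref{thm:dvds}(a), $\{\lambda_+,0\}$ admits $m=0$ and $\{0,\lambda_-\}$ admits $m=2$. Adding the third soliton shows that $\{\lambda_+,0,\lambda_-\}$ admits both $0+1$ and $2+0$.

Otherwise $0$ lies inside a gap shorter than $1$, so both ends $\lambda_+>0>\lambda_-$ of this gap are eigenvalues. If $\lambda_++\lambda_-\ne0$, use Theorem~\ref{thm:dvds}(c). If $\lambda_++\lambda_-=0$ and $n\ge3$, use Lemma~\ref{lem:triple} with any third eigenvalue. The remaining case is the last statement of Theorem~\ref{thm:dvds}. \eop

Along a solution, $m$ can change only when the intensity has a real zero. So for $g>1$ no collision, however many solitons take part, changes the total phase jump.

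\subsection{The number of phase jumps}

Let $\nu_n$ be the largest number of phase jumps admitted by a spectrum with $n$ eigenvalues. Theorem~\ref{thm:dvds} gives $\nu_2=2$.

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ such that every regular profile, for every $n$, satisfies
\begin{equation}\label{TV}
\int_{-\infty}^\infty|\phi'|\,dx\le C\int_{-\infty}^\infty(1-|u|^2)\,dx=2C\sum_j\kappa_j .
\end{equation}
For every $n$, there is a nonempty open set of spectra that admit all the indices $0,1,\dots,n-1$. Consequently
\[
n\le\nu_n\le Cn .
\]
\end{theorem}

The bound \eqref{TV} holds however close the intensity comes to zero. It is linear in $n$, although the numerator $N$ contains $2^n$ exponential terms.

\medskip
\pf Equation~\eqref{TV} is proved in Appendix~\ref{app:TV}, with the unoptimized value $C=2\times10^4$. Admitted jumps differ by multiples of $2\pi$, so $\nu_n\le1+2Cn/\pi\le Cn$.

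For the lower bound, fix $\lambda_1\in(0,1)$. We construct $\lambda_2,\lambda_3,\ldots\in(-\lambda_1,0)$ such that $\{\lambda_1,\dots,\lambda_k\}$ admits $m=0$ for every $k$. The idea is that the tail of the widest soliton decides the sign of the jump of a distant black soliton.

For $k=1$ the claim is clear. Given a regular $k$-soliton profile with $m=0$ and numerator $N(E)$, add a soliton with $z_0=\pi/2$ and $E_0=\ee^{-2(x-L)}$. Replace each old $E_j$ by $\tilde E_j=E_j/\omega_{0j}^2$. By Eq.~\eqref{sol}, the new numerator is
\[
N(\tilde E)-E_0N(E)=N(E)\,(h-E_0),\qquad h=N(\tilde E)/N(E).
\]
The function $h(x)$ is bounded and does not depend on $L$. Since $\kappa_1$ is the smallest of the $\kappa_j$, as $x\to+\infty$ we have $h\to1$ and
\[
\Im h=-(\omega_{01}^{-2}-1)\sin(2z_1)\,E_1\,[1+o(1)].
\]
Hence $\Im h<0$ on some half-line $x\ge x_*$. Choose $L$ so that $E_0>\sup|h|$ for $x\le x_*$. Then $h-E_0$ lies in the open left half-plane for $x\le x_*$ and in the open lower half-plane for $x\ge x_*$. It never vanishes, and its argument goes from $-\pi$ to $0$. The phase jump has grown by $\pi=2z_0$, so $m$ is still $0$. By Lemma~\ref{lem:basic}(a), we may move the new eigenvalue from $0$ to a slightly negative value $\lambda_{k+1}$. This completes the induction.

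Now apply Lemma~\ref{lem:basic}(b) to $\{\lambda_1,\dots,\lambda_k\}$ and the remaining $n-k$ SVDSs, each of index $1$. The spectrum $\{\lambda_1,\dots,\lambda_n\}$ admits $m=n-k$ for $k=1,\dots,n$. By Lemma~\ref{lem:basic}(a), so does every nearby spectrum. \eop

\section{Conclusions}\label{sec:end}

Apart from a pair of opposite eigenvalues, a multi-dark soliton admits several total phase jumps exactly when its largest spectral gap is shorter than the background amplitude. The two types of DVDS found in Ref.~\cite{Qin} are the simplest instance. They coexist exactly in the velocity window \eqref{window} and are separated by the critical distance \eqref{Dstar}, while collisions act on them through Eq.~\eqref{Dpm}. For $n$ solitons, the largest number of phase jumps grows linearly with $n$. We have not determined its exact value for $n\ge3$, and our constant $C$ is crude. We conjecture that $|\Delta\phi|<n\pi$ for all regular profiles, which would give $\nu_n=n$.

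\appendix

\section{A matrix form of the solution and the proof of Lemma~\ref{lem:gap}}\label{app:matrix}

Let $\Lambda=\diag(\lambda_j)$, $K=\diag(\kappa_j)$, $W=\Lambda+\ii K$, and
\[
A_{jk}=\frac{\sqrt{\kappa_j\kappa_kE_jE_k}}{\sin[(z_j+z_k)/2]},\qquad
b_j=\sqrt{\kappa_jE_j}\,\ee^{\ii z_j/2}.
\]
A star denotes the adjoint. By Cauchy's determinant formula, the principal minors of $A$ are the terms of $\tau$ in Eq.~\eqref{sol}. Hence $A$ is positive definite, $\tau=\det(I+A)$, and $\ee^{\ii Z}N=\det(W+W^*A)$.

Put $R=(I+A)^{-1}$ and $Q=K^{1/2}RK^{1/2}$. Since $(W+W^*A)R=W^*+2\ii KR$, we get
\begin{equation}\label{M}
u=\det M,\qquad M=W^*+2\ii Q=\Lambda+\ii H,
\end{equation}
where $H=2Q-K$ is real and symmetric. Entry by entry, $WA-AW^*=2\ii bb^*$. Therefore
\begin{equation}\label{rank}
MM^*=I+2\ii K^{1/2}R\,(WA-AW^*)\,RK^{1/2}=I-ff^*,\qquad f=2K^{1/2}Rb .
\end{equation}
So the singular values of $M$ are $1,\dots,1,|u|$, and $|u|^2=1-f^*f$.

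Next, $A'=-KA-AK$ gives $Q'=KQ+QK-2Q^2$, that is,
\begin{equation}\label{riccati}
H'=K^2-H^2=I-\tfrac12(MM^*+M^*M).
\end{equation}
We also have $(\ln\tau)'=\tr(RA')=\tr H-\tr K$ and $H(\pm\infty)=\pm K$. Taking the trace of Eq.~\eqref{riccati} recovers the standard identities
\begin{equation}\label{mass}
1-|u|^2=(\ln\tau)'',\qquad \int_{-\infty}^\infty(1-|u|^2)\,dx=2\sum_j\kappa_j .
\end{equation}

\noindent\emph{Proof of Lemma~\ref{lem:gap}.} Fix $x$ and let $\rho=|u(x)|$. Write $M=V_1\diag(1,\dots,1,\rho)V_2$ with unitary $V_1,V_2$. For real $\alpha$, the matrix
\[
U_\alpha=(V_1\oplus1)\left[I_{n-1}\oplus
\begin{pmatrix}\rho&\sqrt{1-\rho^2}\\ \sqrt{1-\rho^2}&-\rho\end{pmatrix}\right](V_2\oplus\ee^{\ii\alpha})
\]
is unitary. Its upper left $n\times n$ block is $M$, and its last diagonal entry is $-\rho\ee^{\ii\alpha}$.

Every point $\zeta$ of the unit circle is an eigenvalue of some $U_\alpha$. Otherwise, a logarithm cut along the ray through $\zeta$ would make $\tr\ln U_\alpha$ a continuous periodic logarithm of $\det U_\alpha=\ee^{\ii\alpha}\det U_0$, which is impossible.

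Order the spectrum as $1=\lambda_0>\lambda_1>\dots>\lambda_{n+1}=-1$. The Hermitian matrix $(U_\alpha+U_\alpha^*)/2$ has the upper left block $\Lambda$. Its eigenvalues $\mu_0\ge\dots\ge\mu_n$ are the real parts of those of $U_\alpha$. By Cauchy interlacing, $\lambda_k\ge\mu_k\ge\lambda_{k+1}$. Its trace gives
\[
\sum_{k=0}^n\left(\mu_k-\frac{\lambda_k+\lambda_{k+1}}{2}\right)=-\rho\cos\alpha .
\]
Choose $\zeta$ with $\Re\zeta$ inside the largest gap, and choose $\alpha$ so that $\zeta$ is an eigenvalue. Then $\Re\zeta$ is the $\mu_k$ belonging to that gap. The other terms of the sum total at most $(2-g)/2$ in modulus. Letting $\Re\zeta$ approach an end of the gap gives $\rho\ge g/2-(2-g)/2=g-1$. \eop

\section{The proof of Lemma~\ref{lem:triple}}\label{app:triple}

The pair $\{\ell,-\ell\}$ has a real profile with two zeros. We show that the tail of the third soliton lets the curve $u(x)$ pass these zeros on opposite sides.

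Let $\lambda_1=\ell$ and $z_2=\pi-z_1$, so that $\omega_{12}^2=\ell^2$. Put $\mu=\kappa_3/\kappa_1\in(0,1)$ and $k=(\mu-1)/(\mu+1)$. The half-angle formulas give
\[
\omega_{j3}^2=k\,\frac{\sin(z_3-z_j)}{\sin(z_3+z_j)},\qquad j=1,2 .
\]
Hence $\omega_{13}^2\omega_{23}^2=k^2$ and $\omega_{j3}^2\sin(2z_j+2z_3)=k(\sin2z_3-\sin2z_j)$. Equation~\eqref{sol} then yields
\begin{equation}\label{imN}
-\Im N=\sin(2z_1)(E_1-E_2)(1-kE_3)+\sin(2z_3)E_3\left[1+k(E_1+E_2)+\ell^2k^2E_1E_2\right].
\end{equation}
With $X=2\kappa_1x$ and a real constant $y$, choose the profile
\[
E_1=\ell^{-1}\ee^{-X-\epsilon y},\qquad E_2=\ell^{-1}\ee^{-X+\epsilon y},\qquad E_3=\epsilon\,\ee^{-\mu X}.
\]
As $\epsilon\to0^+$, locally uniformly in $X$,
\begin{align}
\ell\ee^X\Re N&=2(\ell\cosh X-1+2\ell^2)+O(\epsilon),\label{reN}\\
\ell\ee^X\Im N&=\epsilon\left[2y\sin2z_1-F(X)\sin2z_3\right]+O(\epsilon^2),\label{imN2}
\end{align}
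where $F(X)=\ee^{-\mu X}(\ell\ee^X+2k+\ell k^2\ee^{-X})$. Since $\ell<1/2$, the leading term of Eq.~\eqref{reN} has two simple zeros $\pm X_0$, with $X_0>0$ and $c:=\ell\cosh X_0=1-2\ell^2<1$.

We claim that $F(X_0)\ne F(-X_0)$. Direct expansion gives
\[
\frac{(1+\mu)^2}{4}\left[F(X_0)-F(-X_0)\right]
=2\mu\ell\sinh X_0\cosh\mu X_0-\left[(1+\mu^2)c-(1-\mu^2)\right]\sinh\mu X_0 .
\]
As $c<1$ and $\mu<1$, the last bracket is smaller than $2\mu^2c<2\mu\ell\cosh X_0$. The right side therefore exceeds $2\mu\ell\sinh[(1-\mu)X_0]>0$, which proves the claim.

Both $\sin2z_1$ and $\sin2z_3$ are nonzero. We can thus fix $y$ so that the bracket in Eq.~\eqref{imN2} has opposite signs at $X_0$ and $-X_0$. Fix a large $L>X_0$ and let $\epsilon\to0^+$.

On $X\ge-L$, the numerator $N$ converges uniformly to a real function that tends to $1$ at $+\infty$ and has only the two simple zeros $\pm X_0$. For small $\epsilon$ it passes the origin on opposite sides near these points. So it has no zero there, and its phase changes by $\pm2\pi+o(1)$.

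On $X\le-L$, both $E_1$ and $E_2$ are large. By Eq.~\eqref{faces}, $u$ is uniformly close to a constant phase times an SVDS with eigenvalue $\lambda_3\ne0$, while $E_3$ runs from $\infty$ to $\epsilon\ee^{\mu L}$. So $u$ has no zero there, and its phase change is close to the jump $\Delta_3$ of that SVDS.

The profile is therefore regular. Its jump is congruent to $\Delta_3$ modulo $2\pi$ by Eq.~\eqref{index}, so it equals $\Delta_3\pm2\pi$. Three separated SVDSs have the jump $\Delta_3$. \eop

\section{The bound on the variation of the phase}\label{app:TV}

We attach to each point $x$ the function
\[
B(\zeta,x)=\frac{\det(M-\zeta)}{\det(I-\zeta M^*)},\qquad |\zeta|<1 .
\]
It is a finite Blaschke product, because $M$ is a contraction. Thus $|B|\le1$ and $B(0,x)=u(x)$. Encoding a reflectionless potential by such a function is a known device; see Ref.~\cite{RZ} for Dirac operators and Ref.~\cite{HMR} for Schr\"odinger operators. The link between zero counting and the variation of the argument is also classical \cite{Voorhoeve}. The point of the argument below is that where $u$ is very small, it extends analytically to a correspondingly large disc.

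Let $P=I-MM^*$, which has rank one. By Eq.~\eqref{riccati}, $M'=-(M^*)'=\ii P+\frac{\ii}{2}[M,M^*]$. The commutator drops out of the following traces:
\begin{align*}
\partial_x\ln\det(M-\zeta)&=\ii\tr[(M-\zeta)^{-1}P]=\frac{\ii}{\zeta}\left(\frac uB-1\right),\\
\partial_x\ln\det(I-\zeta M^*)&=\ii\zeta\tr[(I-\zeta M^*)^{-1}P]=\ii\zeta(1-\bar uB).
\end{align*}
The last equalities follow by taking determinants in $M-\zeta+\zeta P=M(I-\zeta M^*)$ and $I-\zeta M^*-P=(M-\zeta)M^*$. Hence, first for generic $\zeta$ and then by continuity,
\begin{equation}\label{Bflow}
\partial_xB=-\ii\left[\frac{B-u}{\zeta}+\zeta B(1-\bar uB)\right].
\end{equation}
At $\zeta=0$ this reads $u'=-\ii\,\partial_\zeta B(0,x)$. The Schwarz--Pick lemma gives
\begin{equation}\label{SP}
|u'|\le1-|u|^2 .
\end{equation}

Fix a regular profile and a point $x_0$, and define
\[
\delta=\sup_{|\zeta|<1/2}|B(\zeta,x_0)|\in(0,1],\qquad
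L=\frac1{28}\ln\frac2\delta,\qquad \mathcal I=[x_0-L,x_0+L],\qquad \eta=\max_{\mathcal I}|u| .
\]

\emph{Step 1: analytic continuation.} Put $\tilde B(\zeta)=\overline{B(\bar\zeta)}$, so that $\bar u=\tilde B(0)$. Equation~\eqref{Bflow} and its conjugate form a polynomial differential equation for the pair $(B,\tilde B)$ in the Banach space of bounded holomorphic functions on $|\zeta|<1/2$. By the Schwarz lemma, $B\mapsto(B-B(0))/\zeta$ has norm at most $4$. If both functions have norm at most $w\le2$, the vector field has norm at most $4w+(w+w^3)/2\le7w$. Gronwall's inequality along rays then continues the solution holomorphically to the complex disc $|x-x_0|<4L$, with
\begin{equation}\label{growth}
|u(x)|\le\delta\,\ee^{7|x-x_0|}<2 .
\end{equation}

\emph{Step 2: $\eta\ge\delta^{44}/4$.} For real $x$, write Eq.~\eqref{Bflow} as
\[
\partial_xB=-\ii(\zeta^{-1}+\zeta)B+\ii(u\zeta^{-1}+\zeta\bar uB^2).
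\]
Let $s=10^{-4}$ and $|\zeta-\ii s|\le s/2$. Then $\Im\zeta\ge\frac{\sqrt3}{2}|\zeta|$ and $|\zeta|\le3s/2$. The damping rate $\Re[\ii(\zeta^{-1}+\zeta)]$ is therefore at least $3/(4|\zeta|)\ge1/(2s)$. On $\mathcal I$ the forcing term has modulus at most $3\eta/(2|\zeta|)$. Integrating from $x_0-L$ to $x_0$ gives
\[
|B(\zeta,x_0)|\le\ee^{-L/(2s)}+2\eta .
\]
Apply Hadamard's three-circle theorem with center $\ii s$ and radii $s/2$, $2/3$ and $5/6$. The middle disc contains $|\zeta|\le1/2$, and the outer one lies in the unit disc. The exponent of the inner maximum is $\ln(5/4)/\ln[5/(3s)]>1/44$. Hence
\[
\delta^{44}\le\ee^{-L/(2s)}+2\eta=(\delta/2)^{10^4/56}+2\eta\le\tfrac12\delta^{44}+2\eta .
\]

\emph{Step 3: the variation on $\mathcal I$.} Choose $\hat x\in\mathcal I$ with $|u(\hat x)|=\eta$. For $0<\alpha<\pi$, the function
\[
\frac{1}{2\ii}\left[\ee^{-\ii\alpha}u(x)-\ee^{\ii\alpha}\,\overline{u(\bar x)}\right]
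\]
equals $|u|\sin(\phi-\alpha)$ on the real axis. By Eq.~\eqref{growth}, it is holomorphic and bounded by $2$ in $|x-\hat x|<3L$. The interval $\mathcal I$ lies in $|x-\hat x|\le2L$. By Jensen's formula, the number of its zeros in $\mathcal I$ is at most
\[
\frac{1}{\ln(3/2)}\ln\frac{2}{\eta\,|\sin(\phi(\hat x)-\alpha)|}.
\]
The integral of this number of zeros over $\alpha\in(0,\pi)$ is the variation of $\phi$ on $\mathcal I$. Using $\int_0^\pi\ln|\sin\alpha|\,d\alpha=-\pi\ln2$ and Step 2, we find
\begin{equation}\label{local}
\int_{\mathcal I}|\phi'|\,dx\le\frac{\pi\ln(4/\eta)}{\ln(3/2)}\le\frac{44\pi\ln(2/\delta)}{\ln(3/2)}
=\frac{616\pi}{\ln(3/2)}\,|\mathcal I|\le4800\,|\mathcal I| .
\end{equation}

\emph{Step 4: covering.} If $|u(x_0)|\le1/2$, then $|u|^2\le1/2$ on $\mathcal I$. Indeed, for $\delta\le1/2$, Eq.~\eqref{growth} gives $|u|\le2^{1/4}\delta^{3/4}\le2^{-1/2}$. For $\delta>1/2$ we have $L<0.05$, and Eq.~\eqref{SP} gives $|u|\le0.55$. In both cases $|\mathcal I|\le2\int_{\mathcal I}(1-|u|^2)\,dx$.

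The interiors of these intervals cover the compact set $\{|u|\le1/2\}$. In a minimal finite subcover, each point lies in at most two of them. Equation~\eqref{local} then gives
\[
\int_{\{|u|\le1/2\}}|\phi'|\,dx\le19200\int_{-\infty}^\infty(1-|u|^2)\,dx .
\]
Where $|u|>1/2$, Eq.~\eqref{SP} gives $|\phi'|\le2(1-|u|^2)$. Adding the two parts and using Eq.~\eqref{mass} proves Eq.~\eqref{TV} with $C=2\times10^4$. \eop

\end{document}
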